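# The most visited points on the outer boundary of a planar random walk

Claude

*Autonomous unpublished manuscript*

*Abstract.* We determine the largest local time $M(n)$ on the outer boundary of the range of an $n$-step simple random walk in the plane. In probability, $M(n)=\frac23\lambda\log n+(\log n)^{1/3+o(1)}$, where $1/\lambda=\log\frac{4}{3-\sqrt2}$. There is no strong law: almost surely $M(n)/\log n$ has lower limit $\frac23\lambda$ and upper limit $\frac78\lambda$.

## 1. Introduction and main results

Let $S_0=0,S_1,S_2,\dots$ be the simple symmetric random walk on $\mathbb Z^2$. Put $S[m,n]=\{S_m,\dots,S_n\}$, and write
$$\xi(x,n):=\#\{t:\ 0\le t\le n,\ S_t=x\}$$
for the local time. The following result was conjectured by Erdős and Taylor [5].

**Theorem A** (Dembo, Peres, Rosen and Zeitouni [3]).
$$\lim_{n\to\infty}\frac{\max_x\xi(x,n)}{(\log n)^2}=\frac1\pi\qquad\text{a.s.}$$

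Okada asked how often a boundary point of the range can be visited. He answered this for the inner boundary $I(n)$, the set of points of $S[0,n]$ having an unvisited neighbor.

**Theorem B** (Okada [18]).
$$\lim_{n\to\infty}\frac{\max_{x\in I(n)}\xi(x,n)}{\log n}=\frac1{\log2}\qquad\text{a.s.}$$

We solve the problem for the outer boundary. A *channel* is an infinite self-avoiding nearest neighbor path. A point $x$ of a finite set $A$ is *exposed in* $A$ if some channel starting at a neighbor of $x$ avoids $A$. The points exposed in $S[0,n]$ form the outer boundary of the walk. Define
$$M(n):=\max\{\xi(x,n):\ x\text{ is exposed in }S[0,n]\},\qquad M^*(n):=\max_{m\le n}M(m).$$
We know of no earlier estimate for these quantities, apart from the upper bound contained in Theorem B. That theorem involves only the local times of two neighboring points. Here the local time must vanish along an infinite path, which is not prescribed in advance.

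The size of the outer boundary is governed by the disconnection exponents. Let $D_r$ be the closed disc of radius $r$ about the origin. Run $j$ independent planar Brownian motions from points of $D_u$ until they leave $D_R$, and let $E(u,R)$ be the event that some curve from $D_u$ to infinity avoids them. Let $p_j(u,R)$ be the supremum of its probability over the starting points.

**Theorem C** (Lawler [11]; Lawler, Schramm and Werner [14], [15]; see also [20]). *For $j=1,2$ and $R>u$,*
$$c(u/R)^{\eta_j}\le p_j(u,R)\le C(u/R)^{\eta_j},\qquad \eta_1=\tfrac14,\quad\eta_2=\tfrac23 .$$

For the random walk, see Lawler and Puckette [13] and the scaling limit in [6].

Put
$$q:=\frac{3-\sqrt2}{4},\qquad \lambda:=-\frac1{\log q}=1.0808\ldots,\qquad h(n):=(\log n)^{1/3}(\log\log n)^{2/3}.$$

**Theorem 1.1.** *There are constants $c,C>0$ such that*

(i) *for all large $n$, $\ \mathbf P\big(M(n)>\frac23\lambda\log n+Ch(n)\big)\le \exp(-(\log n)^{1/3})$;*

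(ii) *with probability 1, $\ M(n)\ge\frac23\lambda\log n+c(\log n)^{1/3}$ for all large $n$.*

**Theorem 1.2.** *There are constants $c,C>0$ such that with probability 1, for all large $n$,*

(i) $M^*(n)\le\frac78\lambda\log n+Ch(n)$;

(ii) $M^*(n)\ge\frac78\lambda\log n+c(\log n)^{1/3}$.

In contrast with Theorems A and B, these give

**Consequence 1.1.** *$M(n)/\log n\to\frac23\lambda$ in probability, while*
$$\liminf_{n\to\infty}\frac{M(n)}{\log n}=\frac23\lambda,\qquad \limsup_{n\to\infty}\frac{M(n)}{\log n}=\frac78\lambda\qquad\text{a.s.}$$

The constant $q$ and the exponent $1/3$ come from the next result. Let $T_k$ be the time of the $k$-th return to the origin, and let $\pi_k$ be the probability that the origin is exposed in $S[0,T_k]$.

**Theorem 1.3.** *There are constants $c,C>0$ such that for all large $k$,*

(i) $\pi_k\le q^k\exp\big(Ck^{1/3}(\log k)^{2/3}\big)$;

(ii) $\pi_k\ge q^k\exp\big(ck^{1/3}\big)$.

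**Remark 1.1.** The probability that $k$ excursions avoid a fixed half-line is $q^k$, and no fixed channel does better (Lemma 3.1). The second factor in Theorem 1.3 is due to the freedom in choosing the channel.

## 2. Preliminary facts and results

The positive constants $c,C$ may change at each occurrence, and $n$ and $k$ are assumed large. A quantity is *negligible* if it is $O(n^{-K})$ for every $K$. Put $B_r=[-r,r]^2\cap\mathbb Z^2$ and $\partial B_r=B_r\setminus B_{r-1}$, and let
$$\alpha_j:=1-\eta_j/2,\qquad\text{so that}\qquad \alpha_1=\tfrac78,\quad \alpha_2=\tfrac23 .$$
The *weight* of a path $\gamma$ with $|\gamma|$ steps is $4^{-|\gamma|}$. The Green function $G_A(x,y)$ is the total weight of the paths from $x$ to $y$ avoiding $A$.

Besides the Harnack inequality and the difference estimates for discrete harmonic functions, we use the following standard facts (see [12]).

* (Beurling estimate.) Start a walk or a Brownian motion within distance $\delta\ge1$ of a path of diameter at least $R$. It travels distance $R$ without hitting the path with probability at most $C(\delta/R)^{1/2}$.
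* The walk stays in a disc of radius $R\ge1$ for $uR^2$ steps with probability at most $Ce^{-cu}$.
* Outside an event of negligible probability, $\max_x\xi(x,4n)\le\log^4n$.
* (Strong approximation.) The walk can be coupled with a Brownian motion so that, outside an event of negligible probability, their distance is at most $\log^2n$ up to time $n^3$.

It is convenient to place the tip of the channel at $o=(0,0)$ and the heavily visited point at $v=(-1,0)$. Let $\Lambda=\{(i,0):i\ge0\}$ and
$$f(y):=\mathbf P_y(\text{the walk hits }v\text{ before }\Lambda),$$
with $f(v)=1$ and $f=0$ on $\Lambda$. Exact computations in the slit plane, closely related to the next lemma, can be found in [1] and [8].

**Lemma 2.1.**

(a) *The walk started at $v$ returns to $v$ before hitting $\Lambda$ with probability $q$.*

(b) *$f(y)\le C|y|^{-1/2}$, and $ci^{-3/2}\le f(i,\pm1)\le Ci^{-3/2}$ for $i\ge1$.*

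(c) *There are $c_*,R_0>0$ such that the following holds for large $s$. Call an edge $e$ steep if $|\nabla f(e)|\ge c_*s^{-3/2}$. Of any two perpendicular edges at a point of $B_{2s}\setminus B_{R_0}$, at least one is steep. Every horizontal or vertical line meeting $B_s$ contains a steep edge of $B_{2s}$.*

**Proof.** Observe the walk at its visits to the horizontal axis. A first step decomposition shows that the characteristic function $\psi$ of the resulting steps satisfies
$$1-\psi(\theta)=\tfrac12\sqrt{(1-\cos\theta)(3-\cos\theta)}=\tfrac{1+\sqrt2}{4}\,\big|(1-e^{i\theta})(1-\beta e^{i\theta})\big|,\qquad\beta=3-2\sqrt2 .$$
Let $q'$ be the probability in (a), and $\chi$ the generating function of the first strict ascending ladder height. By the Wiener–Hopf factorization [19, Section 17], $\log(1-q')$ is the constant term of the Fourier series of $\log(1-\psi)$, and $\log(1-\chi)$ is its part with positive frequencies. Hence $q'=q$, and
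$$\sum_{i\ge0}f(-1-i,0)z^i=\frac1{1-\chi(z)}=\big((1-z)(1-\beta z)\big)^{-1/2}.$$
In particular $f(-i,0)\sim\kappa i^{-1/2}$ for some $\kappa>0$.

We have $f(y)\le G_\Lambda(v,y)$. The walk from $v$ reaches distance $|y|/2$ before $\Lambda$ with probability at most $C|y|^{-1/2}$, and from there it makes a bounded expected number of visits to $y$ before $\Lambda$. This proves the first bound in (b).

Take two copies of the plane cut along $\Lambda$ and glue them crosswise, obtaining the double cover branched at $o$. Let $\tilde f$ equal $f$ on one sheet and $-f$ on the other. Since $f(i,1)=f(i,-1)$, the function $\tilde f$ is harmonic except above $v$ and $o$.

The functions $s^{1/2}\tilde f(s\,\cdot)$ are locally bounded away from $o$. So they converge along subsequences, locally uniformly and together with their discrete derivatives. As a function of $\zeta=\sqrt z$, any limit is harmonic on $\mathbb C\setminus\{0\}$ and bounded by $C/|\zeta|$, hence is the real part of a multiple of $1/\zeta$. The values on the horizontal axis identify it, in polar coordinates, as $\kappa r^{-1/2}\sin(\theta/2)$. Its gradient is
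$$\tfrac{\kappa}{2}\,r^{-3/2}\big(-\sin\tfrac{3\theta}2,\ \cos\tfrac{3\theta}2\big).$$

Taking $\theta=0$ gives the rest of (b). The gradient never vanishes, which gives the first statement of (c). For the second, take the leftmost edge in $B_{2s}$ of a horizontal line, or the top edge in $B_{2s}$ of a vertical line. There $\theta$ is within $\arctan\frac12<\frac\pi6$ of $\pi$, respectively of $\pi/2$, so the relevant component of the gradient does not vanish. $\Box$

We next transfer Theorem C to the lattice with the precision needed later. The comparison follows the method used by Lawler [10] for intersections. Put $L:=\lfloor\log^{101}n\rfloor$.

**Lemma 2.2.** *Consider $j\in\{1,2\}$ independent walks stopped on leaving $D_R$.*

(a) *If $1\le R\le n$ and the walks start at $0$, then $0$ is exposed in their union with probability at most $R^{-\eta_j}\log^Cn$.*

(b) *If $n^{1/4}\le R\le n$, then for suitable starting points in $D_L$ they avoid some channel starting in $D_L$ with probability at least $R^{-\eta_j}$.*

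**Proof.** Let $\delta=\log^2n$, and let $u,R$ be powers of 2 with $\log^{100}n\le u<R\le 8n$. We treat Brownian motions and linearly interpolated walks at the same time. In both cases define $E(u,R)$ and $p(u,R)$ as in Theorem C, with $p(u,R)=1$ if $u\ge R$. Let $\hat E(u,R)$ be the event $E(u,R)$ with the curve required to stay at distance more than $3\delta$ from the paths. We claim that, for starting points in $D_u$,
$$\mathbf P\big(E(u,4R)\setminus\hat E(2u,R)\big)\le n^{-10}+\frac{C}{\log^{40}n}\sum_{i\ge0:\ 2^iu<R}p(u,2^iu)\,p(2^{i+3}u,4R).\tag{2.1}$$

Cut each path into *pieces*: a piece starting at $y$ ends when it has moved distance $\max(|y|,u)/1000$. From any starting point, the expected number of pieces before leaving $D_{4R}$ is $O(\log^2n)$, as one sees by integrating the Green function against $\max(|y|,u)^{-2}$. By the Markov property we may therefore assume, at negligible cost, that each path has at most $\log^4n$ pieces.

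Run the paths in stages $i=0,1,\dots$ with $2^iu<R$. In stage $i$, each path in turn is run until one of its pieces ends outside $D_{2^{i+1}u}$. Whenever the current piece first comes within $6\delta$ of an earlier piece $P$, of either path, follow the current path until it has moved a further distance $u/1000$. Call it a *miss* if this continuation does not hit $P$.

By the Beurling estimate, the probability of a miss in stage $i$, given the earlier stages, is at most $C\log^8n\,(\delta/u)^{1/2}\le C\log^{-40}n$. Such a miss is determined before the paths leave $D_{2^{i+2}u}$. By the strong Markov property, the probability that $E(u,4R)$ holds and some miss occurs is bounded by the right side of (2.1).

Suppose that there is no miss and $\hat E(2u,R)$ fails. Then the closed $3\delta$-neighborhoods of the pieces meeting $\{|y|\ge3u/2\}$ separate $0$ from infinity, so $\arg y$ has no continuous branch on their union. Each neighborhood subtends a small angle at $0$. Hence there is a cyclic chain of these pieces, consecutive ones being within $6\delta$, with nonzero winding about $0$. The continuations join them into a closed curve outside $D_u$ with the same winding. Thus $E(u,4R)$ fails, and (2.1) is proved.

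For Brownian motions, (2.1) and Theorem C give $\mathbf P(\hat E(2u,R))\ge c(u/R)^{\eta_j}$ for suitable starting points. On this event the coupled walks, stopped on leaving $D_{R/2}$, avoid a channel starting in $D_{3u}$. Taking the smallest admissible $u$ proves (b).

For walks, the coupling and Theorem C give $\mathbf P(\hat E(2u,R))\le C(u/R)^{\eta_j}$. Suppose that $p(u',R')\le A(u'/R')^{\eta_j}$ for all ratios $R'/u'<4R/u$. Then (2.1) yields
$$p(u,4R)\le\big(C+CA^2\log^{-39}n\big)(u/4R)^{\eta_j}.$$
So the bound holds for all ratios by induction, if $A$ is a large constant. This proves (a). $\Box$

Let $N_1(m)$ be the number of $t\in[0,m)$ for which $S_t$ is exposed in $S[0,t]$. Let $N_2(m)$ be the number for which $S_t$ is exposed in $S[0,m]$.

**Lemma 2.3.** *For $j=1,2$ and $1\le m\le n$ we have $\mathbf EN_j(m)\le m^{\alpha_j}\log^Cn$. Moreover, $N_j(m)\le m^{\alpha_j}\log^Cn$ outside an event of negligible probability.*

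**Proof.** A walk of $t$ steps leaves $D_{\sqrt t/\log n}$ except with negligible probability. Apply Lemma 2.2(a) to the reversed walk from $S_t$ and, if $j=2$, also to the forward walk. Summing over $t$ gives the first claim, in fact for $m\le64n$.

The count $N_j$ is subadditive over time intervals, and it increases by at most 1 in a step. Hence $N^*(m):=\max_{l\le m}N_j(l)$ satisfies
$$\mathbf P(N^*(m)\ge a+a')\le\mathbf P(N^*(m)\ge a)\,\mathbf P(N^*(m)\ge a')\tag{2.2}$$
for positive integers $a,a'$. Let $\mu(m)$ be the least integer with $\mathbf P(N^*(m)\ge\mu(m))\le\frac12$.

For $m$ a power of 64, split $[0,m]$ into 64 equal blocks. Then $N^*(m)$ is at most $\max_{l<64}N_j(lm/64)$ plus the largest of 64 copies of $N^*(m/64)$. Markov's inequality and (2.2) give
$$\mu(m)\le Cm^{\alpha_j}\log^Cn+8\mu(m/64).$$
Since $64^{\alpha_j}\ge16$, we get $\mu(m)\le Cm^{\alpha_j}\log^Cn$. By (2.2), the probability that $N^*(m)\ge\mu(m)\lceil\log^2n\rceil$ is negligible. For other $m$, round up to a power of 64. $\Box$

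## 3. The basic inequality

Put $b=k^2$. Let $\mathcal K$ be the set of self-avoiding paths that start at $o$, avoid $v$, and are stopped on reaching $\partial B_b$. For $K\in\mathcal K$ let
$$d(K):=\frac14\sum_{e\text{ an edge of }K}(\nabla f(e))^2 .$$
We compare a function vanishing on a cut with an odd function on the double cover. This device is known from the study of nodal lines [7].

**Lemma 3.1.** *For every $K\in\mathcal K$,*
$$\frac1{G_{K\cup\partial B_b}(v,v)}\ge1-q+d(K),\qquad\frac1{G_K(v,v)}\ge1-q+d(K)-\frac Ck .$$

**Proof.** Write $\mathcal E(g)=\frac14\sum_e(\nabla g(e))^2$. For odd functions on the double cover we use the same notation, counting each edge of $\mathbb Z^2$ once.

Let $g(y)$ be the probability of hitting $v$ before $K\cup\partial B_b$ from $y$. Then $g$ has finite support and $\mathcal E(g)=1/G_{K\cup\partial B_b}(v,v)$. No closed path in the support of $g$ winds around $o$. So $g$ lifts to an odd function $\tilde g$ with $\mathcal E(\tilde g)=\mathcal E(g)$, which agrees with $\tilde f$ above $v$.

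Summation by parts and Lemma 2.1(a) give $\mathcal E(\tilde f,\tilde g)=1-q$. Also $\mathcal E(\tilde f)=\mathcal E(f)\le1-q$, by exhaustion with finite boxes and Fatou's lemma. Since $\tilde g$ vanishes above $K$,
$$d(K)\le\mathcal E(\tilde g-\tilde f)\le\mathcal E(g)-(1-q).$$
This is the first inequality.

For the second, recall that $1/G_A(v,v)$ is the probability of hitting $A$ before returning to $v$. Adding $\partial B_b$ to $K$ changes it by at most $Cb^{-1/2}$, by the Beurling estimate. $\Box$

For $\Gamma\subset B_s$, let $\mathcal K_\Gamma$ be the set of $K\in\mathcal K$ with $K\cap B_s=\Gamma$. We consider only those $\Gamma$ for which it is nonempty, and put $d_\Gamma:=\min_{K\in\mathcal K_\Gamma}d(K)$.

**Lemma 3.2.** *If $s=\lfloor c_0(k/\log k)^{1/3}\rfloor$ with $c_0$ small enough, then $\sum_\Gamma e^{-kd_\Gamma}\le k^C$.*

**Proof.** Take $K$ attaining $d_\Gamma$, and suppose that $m$ of its maximal straight segments meet $B_s$. Boundedly many of them have an endpoint in $B_{R_0}$. Each of the others either ends at a turn of $K$ in $B_{2s}\setminus B_{R_0}$, or crosses $B_{2s}$ completely. In both cases Lemma 2.1(c) assigns to it a steep edge of $K$, and each edge is assigned a bounded number of times. Hence, for small $c_0$,
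$$kd_\Gamma\ge ck(m-C)_+s^{-3}\ge3(m-C)\log k .$$
On the other hand, $\Gamma$ is a union of $m$ straight segments in $B_s$, and there are at most $(Cs^3)^m\le k^{2m}$ such sets. Summing over $m$ proves the lemma. $\Box$

## 4. Proof of Theorems, Parts (i)

We begin with Theorem 1.3(i), from which the other two upper bounds follow.

Two known facts are needed. Let $\Gamma$ be a finite nonempty set with $v\notin\Gamma$, and let $\varphi$ be the centered Gaussian field with covariance $G_\Gamma$.

The first is Dynkin's isomorphism [17, Chapter 8]. Attach independent mean one exponential holding times to the $|\gamma|+1$ positions of a path $\gamma$, and let $\mathcal L_\gamma(y)$ be the total time spent at $y$. Take $\varphi$ independent of these. For nonnegative $F$ depending on finitely many coordinates,
$$\sum_{\gamma:\,v\to v,\ \gamma\cap\Gamma=\emptyset}4^{-|\gamma|}\,\mathbf EF\big(\mathcal L_\gamma+\tfrac12\varphi^2\big)=\mathbf E\big[\varphi(v)^2F(\tfrac12\varphi^2)\big].\tag{4.1}$$

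The second concerns the extension of $\varphi$ to the edges by independent Brownian bridges. The extended field has the strong Markov property [16], which we use as in [4]. Let $X$ be a finite union of closed edges and let $a>0$. Let $\mathcal C$ be the union of $\Gamma$ and the components of $X\cap\{\varphi\le2a\}$ meeting $\Gamma$. Given $\mathcal C$ and the values on it, the field off $\mathcal C$ is the harmonic extension of these values plus a free field vanishing on $\mathcal C$.

**Proof of Theorem 1.3(i).** Take $s$ as in Lemma 3.2. Let $A_\Gamma$ be the event that the first $k$ excursions from $v$ avoid some $K\in\mathcal K_\Gamma$. By symmetry,
$$\pi_k\le4\sum_\Gamma\mathbf P(A_\Gamma).$$

Fix $\Gamma$. Since $o\in\Gamma$, the variances of $\varphi$ in $B_b$ are at most $C\log k$. So we can choose $a=C\sqrt{\log k}$ such that each of the following has probability at least $\frac12$: that $|\varphi|\le a$ at all vertices of $B_b$, and that all the bridges in $B_b$ are bounded by $a$.

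Put $t=k/q$. For a loop with $k$ excursions, $\mathcal L_\gamma(v)$ is a sum of $k+1$ exponentials. Thus
$$\mathbf P(\mathcal L_\gamma(v)\ge t)\ge e^{-t}\frac{t^k}{k!}\ge ck^{-1/2}q^{-k}e^{-t(1-q)} .$$
Apply (4.1) to the indicator that the argument of $F$ is at least $t$ at $v$, and at most $a^2/2$ on some $K\in\mathcal K_\Gamma$. Using the symmetry of $\varphi$ and then adding the bridges, we obtain
$$\mathbf P(A_\Gamma)\le Ck^{1/2}q^ke^{t(1-q)}\,\mathbf E\big[\varphi(v)^2;\ \varphi(v)\ge\sqrt{2t},\ V\big],\tag{4.2}$$
where $V$ is the event that $\varphi\le2a$ along all the edges of some $K\in\mathcal K_\Gamma$.

Let $X$ consist of the edges of $B_b$ with no endpoint in $B_s\setminus\Gamma$, and define $\mathcal C$ as above. Then $V$ is the event that $\mathcal C$ contains some $K\in\mathcal K_\Gamma$. Given $\mathcal C$ and the values on it, $\varphi(v)$ is normal, say with mean $\nu$ and variance $\sigma^2$. On $V$, Lemma 3.1 gives
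$$\sigma^{-2}\ge1-q+d_\Gamma-C/k .$$

To hit $\mathcal C\setminus\Gamma$ before $\Gamma$, the walk from $v$ must leave $B_s$. The set $\Gamma$ contains a path from $o$ to $\partial B_s$, and $\varphi=0$ on $\Gamma$. Hence the Beurling estimate gives $\nu\le Cas^{-1/2}$.

Let $t'=\frac12(\sqrt{2t}-Cas^{-1/2})^2$. Then $t'\ge t-Ca\sqrt{k/s}$ and $t'\ge k$. By the Gaussian tail bound, the expectation in (4.2) is at most
$$Ct\exp\big(-t'(1-q+d_\Gamma-C/k)\big).$$
Consequently
$$\mathbf P(A_\Gamma)\le Ck^{3/2}q^k\exp\big(Ca\sqrt{k/s}-kd_\Gamma\big).$$
Since $a\sqrt{k/s}\le Ck^{1/3}(\log k)^{2/3}$, Lemma 3.2 completes the proof. $\Box$

**Proof of Theorems 1.1(i) and 1.2(i).** If $M(n)>k$, the path contains a loop made of $k$ excursions from an exposed point $x$. Then $x$ is exposed in this loop, and also in the path that remains after the loop is deleted. The weights multiply, so
$$\mathbf P(M(n)>k)\le\pi_k\big(1+\max_{m\le n}\mathbf EN_2(m)\big)\le\pi_k\,n^{2/3}\log^Cn .$$

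If $M^*(n)>k$, there is $t<n$ such that $S_t$ is exposed both in $S[0,t]$ and in the next $k$ excursions from $S_t$. So
$$\mathbf P(M^*(n)>k)\le\pi_k\,\mathbf EN_1(n)\le\pi_k\,n^{7/8}\log^Cn .$$

Take $k=\lfloor\alpha_j\lambda\log n+Ch(n)\rfloor$ with $C$ large, and $j=2$ or $j=1$ respectively. By Theorem 1.3(i), both bounds are at most $\exp(-(\log n)^{1/3})$. This proves Theorem 1.1(i). Theorem 1.2(i) follows from the Borel–Cantelli lemma along $n=2^i$ and the monotonicity of $M^*$. $\Box$

## 5. Proof of Theorems, Parts (ii)

**Proof of Theorem 1.3(ii).** We sort the excursions into types and count their possible orders, as is done for joint local times in [2].

Now let $s=\lceil k^{1/3}\rceil$, keep $b=k^2$, and put $J=\{(i,-1):s-1\le i\le2s+1\}$. Let $I$ be a set of multiples of 4 in $[s,2s]$, and write $m=|I|$. Form the channel $\Lambda_I$ from $\Lambda$ by replacing $(i,0)$, for each $i\in I$, with the three points $(i-1,-1)$, $(i,-1)$, $(i+1,-1)$.

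An excursion from $v$ is of *type $0$* if it avoids $\Lambda\cup\Lambda_I\cup\partial B_b$. By reversibility, the excursions that avoid $\Lambda$ and visit a given point $y\ne v$ have probability at most $f(y)^2$. By Lemma 2.1 and the Beurling estimate, type 0 has probability at least $q-C(m+1)s^{-3}$.

For $i\in I$, an excursion is of *type $i$* if it visits $(i,0)$ once and otherwise avoids $\Lambda\cup J\cup\partial B_b$. Let $f_i$ be the probability of going from $(i,1)$ to $v$ before hitting $\Lambda\cup J\cup\partial B_b$. To reach $J$ before $\Lambda$, this walk must go around $o$, which has probability at most $Cs^{-1/2}$. Therefore
$$f_i\ge f(i,1)-Cs^{-1/2}\max_Jf-\max_{\partial B_b}f\ge cs^{-3/2},$$
and type $i$ has probability at least $f_i^2/16\ge cs^{-3}$.

Consider the event that the first $k$ excursions include exactly one of each type $i\in I$, all others being of type 0. On this event they avoid $\Lambda_I$. Its probability is at least
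$$\frac{k!}{(k-m)!}\,(cs^{-3})^m\big(q-C(m+1)s^{-3}\big)^{k-m}\ge c_1^{m+1}q^k$$
for a constant $c_1>0$. These events are disjoint for different $I$, since $I$ records the visited points of $\Lambda$. Summing over $I$ gives at least $c_1(1+c_1)^{\lfloor s/4\rfloor}q^k$. $\Box$

The walk stays in $B_b$ for $k^{10}$ steps with probability at most $Ce^{-ck^6}$. So the proof also gives a family $\mathcal G_k$ of loops at $v$ with
$$\sum_{\gamma\in\mathcal G_k}4^{-|\gamma|}\ge q^k\exp(ck^{1/3}),\tag{5.1}$$
each of which has $k$ excursions, has length at most $k^{10}$, lies in $B_{b-1}$, and avoids some $\Lambda_I$.

It remains to find many places where such a loop can be inserted. Fix $j\in\{1,2\}$ and put
$$k=\lfloor\alpha_j\lambda\log n+c_2(\log n)^{1/3}\rfloor,$$
where $c_2\in(0,1)$ will be chosen at the end.

Let $\Sigma=([0,b]\times[-1,1])\cap\mathbb Z^2$. Call $v$ *open in* a finite set $A\ni v$ if $A$ avoids both $\Sigma$ and some channel that starts at $(b,0)$ and stays outside $B_{b-1}$. Define openness of other points by translation. An open point is exposed, and it stays exposed when a translate of a loop of $\mathcal G_k$ is attached to it.

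Let $A(R)$ be the event that $v$ is open in the union of $j$ independent walks from $v$, stopped on leaving $D_R$.

**Lemma 5.1.** *For $n^{1/4}\le R\le n^{1/2}$,*
$$R^{-\eta_j}\log^{-C}n\le\mathbf P(A(R))\le R^{-\eta_j}\log^Cn .$$

**Proof.** The upper bound follows from Lemma 2.2(a). For the lower bound, apply Lemma 2.2(b) with radius $2R$. Let $Q$ be $B_{4L}$ with its four corners removed. Delete from each walk the part before its last visit to $Q$, and let $w$ be the last point of the channel in $Q$.

The Green function of $D_{2R}$ is at most $C\log n$, and there are $O(L)$ choices of $w$ and of each last exit point. So we can fix points $w,y_1,\dots,y_j$ on the sides of $Q$, with $y_i\ne w$, for which the following $j$-tuples of paths have total weight at least $R^{-\eta_j}\log^{-C}n$. The $i$-th path goes from $y_i$ to its exit from $D_{2R}$ without returning to $Q$. All of them avoid some channel that meets $Q$ only at its starting point $w$.

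By symmetry, assume $w=(4L,l)$ with $0\le l<4L$. Let $\Pi$ go from $w$ alternately left and down to $(3L,l-L)$, and then left to $o'=(0,l-L)$. Put
$$U=Q\setminus\big(\Pi\cup(o'+\Sigma)\big),\qquad x=o'+v .$$

From $x$, and from each $y_i$, a bounded number of steps in $U$ lead to the apex of a sector in $U$ of fixed angle and radius $cL$. The wide ends of these sectors are joined in $U$ by tubes of width $cL$ and length at most $CL$. The Harnack inequality along a chain of $O(\log L)$ discs gives $G_{U^c}(x,y_i)\ge L^{-C}$.

Now put paths from $x$ to $y_i$ in $U$ in front of the given paths. Then $x$ is open in their union, since $\Pi$ joins $o'+\Sigma$ to the channel at $w$. Translating $x$ to $v$ and stopping at the exit from $D_R$ proves the lemma. $\Box$

Let $\mathsf B$ be a large constant, to be fixed below. The exponents $C$ do not depend on it. By Lemma 5.1, $\mathbf P(A(R))$ cannot fall by a factor 4 at each of $C\log\log n$ successive doublings of $R$, if $C$ is large. Hence there is an integer $\rho$ with
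$$\sqrt n\,\log^{-\mathsf B-C}n\le\rho\le\sqrt n\,\log^{-\mathsf B}n,\qquad\mathbf P(A(2\rho))\ge\tfrac14\mathbf P(A(\rho)).\tag{5.2}$$

Let $H=(0,\infty)\times(-5\rho,5\rho)$. For a loop $\gamma$, let $Z(\gamma)$ count the times $t$ for which $\gamma_t$ is open in $\gamma[0,t]$ (if $j=1$) or in the whole of $\gamma$ (if $j=2$), with the translate of $\Sigma$ and the channel both contained in $H$.

**Lemma 5.2.** *There is $T\ge\rho^{2\alpha_j}\log^{-C}n$ such that, for every lattice point $z\in D_{10\rho}$, the loops $\gamma$ at $z$ with $|\gamma|\le\rho^2\log^2n$ and $Z(\gamma)\ge3T$ have total weight at least $\log^{-C}n$.*

**Proof.** Let $y_i$ be the exit points from $D_\rho$ of the walks defining $A(\rho)$. Choose $\varepsilon>0$ so that, with conditional probability at least $7/8$, each walk then makes a circuit around $y_i+D_{\varepsilon\rho}$ before leaving $y_i+D_{\rho/2}$. A channel cannot cross these circuits. So by (5.2), with probability at least $\mathbf P(A(\rho))/8$, the event $A(\rho)$ holds with a channel avoiding the discs $y_i+D_{\varepsilon\rho}$.

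Stop this channel when it first leaves $D_\rho$. Continue it radially to radius $2\rho$, along the shorter arc to $(2\rho,0)$, and then horizontally to the right, using lattice approximations. Translate the picture so that $v$ goes to a point $x\in(20\rho,0)+D_\rho$. The channel now lies in $H$.

Each exit point can be joined to $z$ by a curve of length $O(\rho)$ whose $c\varepsilon\rho$-neighborhood lies in $D_{100\rho}$ and avoids the channel and the translate of $\Sigma$. The paths to $z$ inside this neighborhood have total weight at least a constant. If $j=1$, add an arbitrary second path from $x$ to $z$ in $D_{100\rho}$. These paths also have total weight at least a constant.

Reversing the first path and following it by the second gives a loop at $z$, with a marked time counted by $Z$. Summing over $x$,
$$\sum_{\gamma:\,z\to z,\ \gamma\subset D_{100\rho}}4^{-|\gamma|}Z(\gamma)\ge c\rho^2\,\mathbf P(A(\rho))\ge\rho^{2\alpha_j}\log^{-C}n .\tag{5.3}$$

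The loops longer than $\rho^2\log^2n$ make a negligible contribution. By Lemma 2.3, so do the remaining loops with $Z>\rho^{2\alpha_j}\log^{C'}n$, for a suitable $C'$. All loops in the sum have total weight at most $C\log n$. So for $T=\rho^{2\alpha_j}\log^{-C''}n$ with $C''$ large, those with $Z<3T$ contribute at most half of the lower bound in (5.3). Dividing what is left by $\rho^{2\alpha_j}\log^{C'}n$ proves the lemma. $\Box$

We shall apply twice a counting argument of the kind familiar from Kesten's pattern theorem [9]. Put $n'=n+\lfloor n/\log^6n\rfloor$, and let $\mathcal B$ be a set of $n'$-step paths from the origin. Suppose that each $\omega\in\mathcal B$ is given a family of pairs $(t,\gamma)$, where $\gamma$ is a loop at $\omega_t$ with $1\le|\gamma|\le m$, and that this family has total weight at least $W$.

Inserting $\gamma$ at time $t$ gives a path $\omega'$. Let $\mathcal D(\omega')$ be the number of triples $(\omega,t,\gamma)$ producing $\omega'$. Comparing weights,
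$$W\,\mathbf P(\mathcal B)\le\sum_{\Delta=1}^m\mathbf E\,\mathcal D(S_0,\dots,S_{n'+\Delta}).\tag{5.4}$$
Note that $\omega'$ determines $\Delta=|\gamma|$, so the triple is determined by $\omega'$ and $t$.

Call a time $t\le n$ *available* if $S_t$ is open in $S[0,t]$ (for $j=1$) or in $S[0,n']$ (for $j=2$). For a path of length $n'+\Delta$, use the same definition with $n+\Delta$ and $n'+\Delta$.

**Lemma 5.3.** *If $\mathsf B$ is large enough, then with probability at least $1-2\log^{-10}n$ there are at least $T$ available times.*

**Proof.** Outside an event of negligible probability, the vertical extent of $S[0,n]$ is at least $\sqrt n/\log n$, and $|S_t-S_u|\le|t-u|^{1/2}\log n$ for all $t,u\le n'$. Let $\mathcal B$ consist of the paths with these properties and fewer than $T$ available times.

Divide the plane into horizontal strips of height $10\rho$. For $\omega\in\mathcal B$, at least $c\sqrt n/(\rho\log n)$ pairwise nonadjacent strips meet $\omega[0,n]$ but not $\omega[n,n']$. In each of them choose a time at which $\omega$ visits a rightmost point of its range in that strip. The translate of $H$ lying in the strip to the right of this point is not visited.

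At any time $t\le n$ within $\rho^2/\log^2n$ of the chosen time, insert a loop given by Lemma 5.2 for this translate of $H$. Thus $m=\rho^2\log^2n$ and $W\ge\rho\sqrt n\,\log^{-C}n$.

In $\omega'$, at least $3T$ available times lie in the inserted interval $[t,t+\Delta]$. The other available times come from available times of $\omega$, so there are fewer than $T$ of them. Hence the median of the available times of $\omega'$ lies in $[t,t+\Delta]$, and
$$\mathcal D(\omega')\le\max_u\#\{t\in[u,u+\Delta]:\ \omega'_{t+\Delta}=\omega'_t\}.$$

For fixed $u$, the increments of $S_{t+\Delta}-S_t$ on $[u,u+\Delta]$ are independent and distributed as $S_2$. So the right side is at most $\log^4n$ outside an event of negligible probability. Now (5.4) and (5.2) give
$$\mathbf P(\mathcal B)\le\rho\,n^{-1/2}\log^Cn\le\log^{-10}n$$
for large $\mathsf B$. $\Box$

**Proof of Theorems 1.1(ii) and 1.2(ii).** Fix $\mathsf B$ as in Lemma 5.3. Then $T\ge n^{\alpha_j}\log^{-C}n$, with a new $C$.

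For $j=2$, call a path *successful* if some point with $\xi(x,n)>k$ is exposed in $S[0,n']$. For $j=1$, call it successful if, for some $t\le n$, the point $S_t$ is exposed in $S[0,t]$ and $\xi(S_t,t)>k$.

Let $\mathcal B$ be the set of unsuccessful paths with at least $T$ available times. At any available time $t$, insert a translate of a loop of $\mathcal G_k$. By (5.1), if $c_2$ is small, we may take
$$m=k^{10},\qquad W=Tq^k\exp(ck^{1/3})\ge\exp\big(c(\log n)^{1/3}\big).$$

Let $j=1$. The first time at which $\omega'$ meets the condition for success lies in $[t,t+\Delta]$. Thus $\mathcal D(\omega')\le k^{10}+1$.

Let $j=2$. Consider the points that are exposed in $\omega'$ and have more than $k$ visits by time $n+\Delta$. One of them is $\omega_t$. All of them lie on the inserted loop, because $\omega$ is unsuccessful. So $\omega'$ determines $\omega_t$ up to $Ck^{20}$ choices, and $\mathcal D(\omega')$ is at most $Ck^{20}$ times the maximal local time of $\omega'$.

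In both cases (5.4) gives $\mathbf P(\mathcal B)\le W^{-1}\log^Cn$. Together with Lemma 5.3, this shows that the walk is successful with probability at least $1-3\log^{-10}n$.

Success implies, for every $l\in[n,n']$, that $M(l)>k$ if $j=2$, and that $M^*(l)>k$ if $j=1$. The sequence $n_{i+1}=n_i'$ has $O(r^6)$ terms in $[2^r,2^{r+1}]$, so the failure probabilities are summable along it. The Borel–Cantelli lemma completes the proof. $\Box$

## 6. Further discussions

Since $M(n+1)\le M(n)+1$, Consequence 1.1 can be sharpened: almost surely, the set of limit points of $M(n)/\log n$ is the whole interval
$$\big[\tfrac23\lambda,\ \tfrac78\lambda\big]=[0.720\ldots,\ 0.945\ldots].$$
The constant in Theorem B is $1.442\ldots$. Hence, from some time on, the most visited points of the inner boundary are never on the outer boundary.

Letting $k\to\infty$ in Lemma 3.1 gives a sharp lattice inequality of Koebe type. If $A$ is an infinite connected set containing a neighbor of $x$, then
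$$G_A(x,x)\le\frac1{1-q}=4(\sqrt2-1),$$
with equality for the half-line pointing away from $x$.

Our bounds on the second term differ by the factor $(\log\log n)^{2/3}$, which comes from the choice of $a$ and $s$ in Section 4. We expect the lower bound to give the true order, but we have not proved this.

## References

[1] Bousquet-Mélou, M. and Schaeffer, G.: Walks on the slit plane. *Probab. Theory Related Fields* **124** (2002), 305–344.

[2] Csáki, E., Földes, A. and Révész, P.: Joint asymptotic behavior of local and occupation times of random walk in higher dimension. *Studia Sci. Math. Hungar.* **44** (2007), 535–563.

[3] Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O.: Thick points for planar Brownian motion and the Erdős–Taylor conjecture on random walk. *Acta Math.* **186** (2001), 239–270.

[4] Ding, J. and Wirth, M.: Percolation for level-sets of Gaussian free fields on metric graphs. *Ann. Probab.* **48** (2020), 1411–1435.

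[5] Erdős, P. and Taylor, S.J.: Some problems concerning the structure of random walk paths. *Acta Math. Acad. Sci. Hungar.* **11** (1960), 137–162.

[6] Gao, Y., Li, X., Liu, R., Liu, X. and Shiraishi, D.: Convergence in natural parametrization of random walk frontier. arXiv:2504.13743.

[7] Helffer, B., Hoffmann-Ostenhof, M., Hoffmann-Ostenhof, T. and Owen, M.P.: Nodal sets for groundstates of Schrödinger operators with zero magnetic field in non simply connected domains. *Comm. Math. Phys.* **202** (1999), 629–649.

[8] Kenyon, R.W. and Wilson, D.B.: The Green's function on the double cover of the grid and application to the uniform spanning tree trunk. arXiv:1708.05381.

[9] Kesten, H.: On the number of self-avoiding walks. *J. Math. Phys.* **4** (1963), 960–969.

[10] Lawler, G.F.: Cut times for simple random walk. *Electron. J. Probab.* **1** (1996), no. 13.

[11] Lawler, G.F.: The dimension of the frontier of planar Brownian motion. *Electron. Comm. Probab.* **1** (1996), 29–47.

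[12] Lawler, G.F. and Limic, V.: *Random Walk: A Modern Introduction.* Cambridge University Press, 2010.

[13] Lawler, G.F. and Puckette, E.E.: The disconnection exponent for simple random walk. *Israel J. Math.* **99** (1997), 109–121.

[14] Lawler, G.F., Schramm, O. and Werner, W.: Values of Brownian intersection exponents II: Plane exponents. *Acta Math.* **187** (2001), 275–308.

[15] Lawler, G.F., Schramm, O. and Werner, W.: Analyticity of intersection exponents for planar Brownian motion. *Acta Math.* **189** (2002), 179–201.

[16] Lupu, T.: From loop clusters and random interlacements to the free field. *Ann. Probab.* **44** (2016), 2117–2146.

[17] Marcus, M.B. and Rosen, J.: *Markov Processes, Gaussian Processes, and Local Times.* Cambridge University Press, 2006.

[18] Okada, I.: Frequently visited sites of the inner boundary of simple random walk range. *Stochastic Process. Appl.* **126** (2016), 1412–1432.

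[19] Spitzer, F.: *Principles of Random Walk*, 2nd ed. Springer, 1976.

[20] Werner, W.: Random planar curves and Schramm–Loewner evolutions. *Lecture Notes in Math.* **1840**, Springer, 2004, 107–195.
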